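\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\wind}{\operatorname{wd}}
\newcommand{\res}{\operatorname{res}}
\renewcommand{\labelenumi}{(\alph{enumi})}

\title{Fundamental groups of Kazhdan-Lusztig molecules in affine type A.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We show that a Knuth class of affine permutations is simply connected, relative to the relations of finite type, if and only if no row length occurs three or more times in its shape. If a row length occurs at least five times, then the fundamental group maps onto a non-abelian free group. Consequently the local rules for dual equivalence graphs have wild families of solutions in affine type A.
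\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Molecules and local rules}
Every cell of a Coxeter group $W$ carries a $W$-graph, which encodes a representation of the Hecke algebra \cite{KL}. Stembridge \cite{St1} proposed to study these graphs through the local rules that they obey. The first step in his program concerns the \emph{molecules}, the pieces held together by bidirected edges. In this paper a molecule is regarded as a graph with these edges only. One would like to know how far the molecules coming from Kazhdan-Lusztig theory are determined by their local structure.

\subsection{Type A}
For the symmetric group the answer is as simple as possible. The Kazhdan-Lusztig molecules are the Knuth classes, and there is one of them up to isomorphism for each partition, namely its \emph{dual equivalence graph}. Assaf \cite{As} characterized these graphs by axioms. Chmutov \cite{Ch} proved that Stembridge's rules allow no other molecules, and Nguyen \cite{Ng} proved that they allow no other cells.

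\subsection{Affine type A}
For the affine symmetric group, the Kazhdan-Lusztig molecules were described by Chmutov, Lewis and Pylyavskyy \cite{CLP}, using the affine Robinson-Schensted correspondence of \cite{CPY}. A molecule $\M$ of shape $\lambda$ covers a component of a finite graph $\A_\lambda$ on tabloids. The deck group, called the monodromy group, is free abelian. This description underlies later work on $W$-graphs, such as \cite{KP, Zh}.

When a node of the Dynkin diagram is removed, $\M$ and $\A_\lambda$ both fall apart into ordinary dual equivalence graphs, and the covering is an isomorphism on each piece. Call any covering with this property \emph{admissible}. No condition on the pieces can distinguish an admissible covering from a Kazhdan-Lusztig molecule. So the classification problem leads to the following question: is $\M$ the universal admissible covering? Equivalently, let $\pi_1(\M)$ be the fundamental group of $\M$ after each piece has been coned off. Is this group trivial?

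\subsection{Summary of results}
We answer this question for all shapes. The answer involves a sequence of groups $H_1,H_2,\dots$, defined in Section~\ref{sec:groupoid}. For $m\geqslant 4$, the group $H_m$ is the fundamental group of a molecule of shape $\langle 1^m\rangle$, that is, of a molecule in the lowest two-sided cell.

\begin{thm}\label{thm:main}
Let $\M$ be a molecule whose shape $\lambda$ has size $n\geqslant 4$, and let $m_1,\dots,m_r$ be the multiplicities of the distinct parts of $\lambda$.
\begin{enumerate}
\item There is a surjection $\pi_1(\M)\to H_{m_1}\times\dots\times H_{m_r}$.
\item It is an isomorphism, provided that $p+1$ is not a part of $\lambda$ whenever $p$ is a part of multiplicity at least $3$.
\item The groups $H_1$ and $H_2$ are trivial, $H_3\cong H_4\cong\Z$, and $H_5$ is free of rank $3$. For every $m\geqslant 2$ the group $H_m$ maps onto $H_{m-1}$.
\end{enumerate}
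\end{thm}

\begin{cor}\label{cor:tame}
The molecule $\M$ is the universal admissible covering of its component of $\A_\lambda$ if and only if all $m_j\leqslant 2$. In that case the connected admissible coverings are exactly the quotients of $\M$ by subgroups of the monodromy group.
\end{cor}

\begin{cor}\label{cor:wild}
Suppose some $m_j\geqslant 5$. Then every group generated by three elements is the deck group of a connected Galois admissible covering of each component of $\A_\lambda$. Each component has at least $(N!)^2/N$ non-isomorphic connected admissible coverings of degree $N$.
\end{cor}

Thus, for every $n\geqslant 5$, classifying the admissible coverings is at least as hard as classifying triples of permutations up to conjugacy. This is the sense in which the problem is wild. We do not claim that these coverings extend to $W$-graphs.

The product in Theorem~\ref{thm:main} mirrors the reductive centralizer $\prod_j GL_{m_j}$ of a nilpotent of Jordan type $\lambda$, which governs the asymptotic ring of the cell \cite{Xi}. The monodromy group of \cite{CLP} consists of characters of this group. The additional monodromy found here is attached to its simple factors. Two things remain open: we do not know whether the proviso in (b) is needed, and we do not identify $H_m$ for $m\geqslant 6$.

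Section~\ref{sec:background} fixes notation. In Section~\ref{sec:groupoid} we pass to a groupoid of cyclic shifts in the plactic monoid. The connectedness of this groupoid goes back to the cyclage of Lascoux and Sch\"utzenberger \cite{LS} (see also \cite{CM}), and our concern is with its loops. Section~\ref{sec:shifts} contains the main tool, a flow that keeps a few columns in place while all other letters circulate. It is in the spirit of Demazure arrows in affine crystals \cite{FSS} and of cycling in Garside theory. Columns were used to study the relations and the homology of plactic monoids in \cite{HM, Le}. Section~\ref{sec:rectangles} treats rectangular shapes, Section~\ref{sec:monodromy} proves the results above, and Section~\ref{sec:crystals} gives an application to crystals.

\section{Background}\label{sec:background}

\subsection{Notational preliminaries}
The \emph{plactic monoid} consists of words in the positive integers modulo the Knuth relations
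\[
xzy=zxy\quad(x\leqslant y<z),\qquad\qquad yxz=yzx\quad(x<y\leqslant z).
\]
Its identity is written $\varnothing$, and its elements correspond to semistandard tableaux \cite{Fu}. Erasing the letters outside an interval is a homomorphism. We write $w^{\geqslant i}$ for the result of erasing the letters smaller than $i$.

A \emph{column} is a strictly decreasing word, possibly empty, and we identify it with its set of letters. Put $\omega_h=h\,(h-1)\cdots 1$. An element is a product of $d$ columns if and only if its tableau has at most $d$ columns. The number of rows of the tableau of $w$ is denoted $c(w)$. It equals the length of a longest strictly decreasing subword of any word representing $w$.

Throughout, $\lambda$ is a partition of $n$ with $k$ rows, and $\lambda^-$ is obtained from it by deleting the first column. Paths and morphisms in groupoids are composed from left to right.

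\subsection{Knuth moves}
In this subsection and the next, $n\geqslant 4$. A tabloid $Q$ of shape $\lambda$ is filled with the residues modulo $n$. Encode it by the periodic word $(w_i)_{i\in\Z}$, where $w_i$ is the index of the row containing $\ol{1-i}$. One period has content $\lambda$. The \emph{gap $i$} lies between positions $i$ and $i+1$, and it is a \emph{descent} if $w_i>w_{i+1}$. Up to the relabeling $i\mapsto -i$, the descents form the $\tau$-invariant of $Q$.

A \emph{Knuth move} exchanges two adjacent letters, periodically, in such a way that the old and new descent sets are incomparable. If $xz$ with $x<z$ is replaced by $zx$, then one descent is gained. A descent is lost exactly when the left neighbor $y$ satisfies $x<y\leqslant z$ or the right neighbor $y$ satisfies $x\leqslant y<z$. Such a neighbor is a \emph{witness}. So Knuth moves are Knuth relations applied to cyclic words. They are the edges of the graph $\A_\lambda$.

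We use the following facts about affine permutations. Here $(P,Q,\rho)$, with $\rho\in\Z^k$, is the image of an affine permutation under the bijection of \cite{CPY}.

\begin{thm}[{\cite[Prop.~3.6, Thm.~3.11, Lem.~3.22]{CLP}}]\label{thm:CLP}
On a molecule $\M$ of shape $\lambda$ the tabloid $P$ is constant, and $Q$ defines a covering of a component of $\A_\lambda$ that preserves descent sets. The vector $\rho$ changes along an edge only if $\ol{n}$ and $\ol{1}$ are exchanged in $Q$. In that case it decreases by $1$ in the row that contained $\ol n$ and increases by $1$ in the row that contained $\ol 1$.
\end{thm}

\subsection{Finite classes}
An edge \emph{lies in the window $j$} if the descent sets of its ends remain incomparable after the gap $j$ is discarded. This means that the two exchanged letters and a witness occupy consecutive positions among $j+1,\dots,j+n$. A \emph{$j$-class} is a connected component of the graph formed by all vertices and the edges in the window $j$. The $j$-class of $w$ consists of all periodic words with the same plactic element
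\[
P_j(w):=w_{j+1}\cdots w_{j+n}.
\]
It is an ordinary dual equivalence graph. We refer to the $j$-classes, for all $j$, as \emph{finite classes}.

\begin{defn}
A covering of a component of $\A_\lambda$ is \emph{admissible} if it is trivial over every finite class. The \emph{fundamental group} $\pi_1$ of a connected admissible covering is the fundamental group of the space obtained by attaching a cone to each of its finite classes.
\end{defn}

In particular this applies to the component itself. Its connected admissible coverings correspond to the conjugacy classes of subgroups of its fundamental group.

\begin{ex}
For $\lambda=\langle 1^4\rangle$, the periods $1324$, $3124$, $3142$, $1342$ form a cycle of Knuth moves. The letters $1$ and $3$ are exchanged twice, once with the witness $2$ on their right and once with it on their left. No window contains all four edges.
\end{ex}

\section{The rotation groupoid}\label{sec:groupoid}

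\subsection{Definitions and basic properties}
Here $\lambda$ may have any size.

\begin{defn}
The groupoid $\G_\lambda$ has as objects the plactic elements of content $\lambda$. It is generated by the \emph{rotations} $[u|v]\colon uv\to vu$, one for each pair of plactic elements with total content $\lambda$. The relations are
\begin{equation}\label{eq:rel}
[w_0|w_1w_2]\,[w_1|w_2w_0]=[w_0w_1|w_2],
\end{equation}
one for each triple $(w_0,w_1,w_2)$ with total content $\lambda$.
\end{defn}

The rotation $[\varnothing|T]$ is the identity. Write $z=[T|\varnothing]$ for the full rotation of any object. Since $[u|v][v|u]=z$, it commutes with all morphisms.

The \emph{winding} $\wind[u|v]\in\Z^k$ is the content of $u$. It extends additively to all morphisms, and we write $|\gamma|$ for the sum of the entries of $\wind\gamma$. Let $\Gamma_\lambda$ be the automorphism group of the object $T_\lambda=\prod_j\omega_{\lambda'_j}$. The groupoid is connected (see Corollary~\ref{cor:generation}), so nothing depends on this choice. Put
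\[
H_\lambda=\ker(\wind\colon\Gamma_\lambda\to\Z^k),\qquad H_m=H_{\langle 1^m\rangle}.
\]
Erasing the letters outside an interval defines a \emph{restriction} functor between rotation groupoids.

\subsection{Coverings}
Let $\G^\Z_\lambda$ be the covering groupoid of $\G_\lambda$ whose objects are the pairs $(T,j)$ with $j\in\Z$. Its morphisms $(T,j)\to(T',j')$ are the morphisms $\gamma\colon T\to T'$ with $|\gamma|=j'-j$.

\begin{prop}\label{prop:compare}
Let $n\geqslant 4$, and let $X$ be $\A_\lambda$ with a cone attached to each finite class. The fundamental groupoid of $X$ is equivalent to $\G_\lambda^\Z$. Every molecule $\M$ of shape $\lambda$ is an admissible covering, and $\pi_1(\M)\cong H_\lambda$.
\end{prop}
\begin{proof}
For a periodic word $w$, rotating one letter at a time gives morphisms
\[
r_w(j,j')\colon (P_j(w),j)\to(P_{j'}(w),j'),\qquad r_w(j,j')\,r_w(j',j'')=r_w(j,j'').
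\]
We claim that $r_w(j,j')=r_{w'}(j,j')$ if the edge $ww'$ lies in both windows $j$ and $j'$. The windows containing the edge form a cyclic interval, and $r_w(j,j+n)=z$. So it is enough to treat $j'=j+1$. The letter in position $j+1$ is then not one of the exchanged letters, and it is not the only witness. (When both neighbors are witnesses, they occupy different positions modulo $n$, because $n\geqslant 4$.) Hence the remaining $n-1$ letters of $w$ and $w'$ form Knuth equivalent words. This proves the claim.

Define a functor $E$ from the fundamental groupoid of $X$ to $\G^\Z_\lambda$ as follows. Send $w$ to $(P_0(w),0)$. For $0\leqslant j<n$, send the segment from $w$ to the apex of its $j$-class to $r_w(0,j)$. Send an edge $ww'$ in the window $j$ to $r_w(0,j)\,r_{w'}(0,j)^{-1}$. By the claim, this does not depend on $j$.

In the other direction, define $F$ by sending $(T,j)$ to the apex of the corresponding $j$-class. Given $[u|v]\colon(uv,j)\to(vu,j')$, choose $w$ so that $w_{j+1}\cdots w_{j+n}$ is a word for $u$ followed by a word for $v$. Send $[u|v]$ to the path through $w$ between the two apexes. A Knuth relation inside $u$ or inside $v$ lies in both windows, so the choice of $w$ does not matter. Relation~\eqref{eq:rel} holds because one word can be used for all three terms. The two composites of $E$ and $F$ are isomorphic to the identity, through the segments to the $0$-apexes and through powers of $z$, respectively.

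An edge has winding zero under $E$ unless it exchanges letters across the gap $0$. In that case its winding is $+1$ in the coordinate $w_1$ and $-1$ in the coordinate $w_0$. By Theorem~\ref{thm:CLP}, the winding of a walk is therefore minus the change in $\rho$. An element of $\M$ is determined by $Q$ and $\rho$, so a loop lifts to a loop in $\M$ exactly when its winding vanishes. This gives the last assertion.
\end{proof}

\section{Shifts}\label{sec:shifts}

In this section we find a small set of generators for $\G_\lambda$.

\subsection{Columns}
Say that $v$ \emph{absorbs} $a$ if $c(av)=c(v)$. Thus $v$ absorbs $aa'$ if and only if $v$ absorbs $a'$ and $a'v$ absorbs $a$.

\begin{lemma}\label{lem:columns}
\begin{enumerate}
\item Each plactic element has a unique factorization $w=u(w)K(w)$ in which $K(w)$ is a column of height $c(w)$. If $w$ is a product of $d\geqslant1$ columns, then $u(w)$ is a product of $d-1$ columns.
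\item We have $K(w^{\geqslant i})=K(w)^{\geqslant i}$ and $u(w^{\geqslant i})=u(w)^{\geqslant i}$.
\item If $v$ absorbs $a$, then $K(av)=K(v)$ and $u(av)=a\,u(v)$. Moreover $vy$ absorbs $a$ for every $y$.
\item A column commutes with each of its letters.
\end{enumerate}
\end{lemma}
\begin{proof}
By row insertion \cite[\S1.1]{Fu}, factorizations of $w$ ending in a column of height $h$ correspond to vertical strips of size $h$ that can be removed from the shape of $w$. For $h=c(w)$ the only such strip consists of the last box of every row. This proves (a).

For (b), write $w$ as a word for $u(w)$ followed by $K=K(w)$. A decreasing subword with letters at least $i$ can be continued by the letters of $K$ that are smaller than $i$. So its length is at most $|K^{\geqslant i}|$, and (b) follows from uniqueness.

The first part of (c) also follows from uniqueness. For the second, take a decreasing subword of $wy$. By (b), its part in $w$ can be replaced by some $K(w)^{\geqslant i}$ without loss of length. Hence $c(wy)=c(K(w)y)$. Applying this to $w=av$ and to $w=v$ gives $c(avy)=c(vy)$.

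For (d), if $x\in K$ then both $Kx$ and $xK$ insert to the tableau with columns $K$ and $x$.
\end{proof}

\subsection{Settling a cyclic factorization}
Consider tuples $\bw=(w_0,\dots,w_s)$ of plactic elements with total content $\lambda$. Indices are read modulo $s+1$. We will only need $s\leqslant 2$.

\begin{defn}
Suppose that $w_j=a_jv_j$ and that $v_j$ absorbs $a_j$, for every $j$. The \emph{shift} with prefixes $a_j$ takes $\bw$ to $(v_0a_1,v_1a_2,\dots,v_sa_0)$. The \emph{greedy shift} $S$ is the one with $a_j=u(w_j)$. The tuple $\bw$ is \emph{settled} if every letter that occurs in some $u(w_j)$ occurs in all of $K(w_0),\dots,K(w_s)$.
\end{defn}

In a settled tuple, the letter $i$ lies in exactly $\min(s+1,\lambda_i)$ of the columns $K(w_j)$.

\begin{ex}
For $s=0$, the greedy shifts of $2134$ are as follows, with $K$ in parentheses:
\[
2134=23\,(41)\ \mapsto\ 4123=12\,(43)\ \mapsto\ 4312=1\,(432)\ \mapsto\ (4321).
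\]
\end{ex}

\begin{lemma}\label{lem:settle}
\begin{enumerate}
\item A shift $\bw\to\bw'$ with prefixes $a_j$ can be followed by a shift $\bw'\to S\bw$ with prefixes $a_j'$ such that $a_ja_j'=u(w_j)$.
\item A shift of a settled tuple is settled, with the same columns $K(w_j)$.
\item The tuple $S^N\bw$ is settled for all large $N$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $u_j=u(w_j)$ and $K_j=K(w_j)$. By Lemma~\ref{lem:columns}(c), $w_j'=u(v_j)\,K_ja_{j+1}$, and $K_ja_{j+1}$ absorbs $u(v_j)$. Taking $a_j'=u(v_j)$ proves (a). If $\bw$ is settled, then $w_j'=u(v_j)a_{j+1}K_j$ by Lemma~\ref{lem:columns}(d), and all letters of $w'_j$ lie in $K_j$. This proves (b).

The $j$-th entry of $S\bw$ is $K_ju_{j+1}$. By Lemma~\ref{lem:columns}(b), none of the numbers $|K_j^{\geqslant i}|$ decreases under $S$. So after finitely many steps the columns $K_j$ stop changing. From then on, $S$ permutes the contents of the $u_j$ cyclically. If a letter $i$ of $u_{j+1}$ were missing from $K_j$, then $K_j^{\geqslant i}$ followed by $i$ would be a decreasing subword of $K_ju_{j+1}$, and $|K_j^{\geqslant i}|$ would increase. Hence each letter of each $u_j$ lies in all the columns.
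\end{proof}

\subsection{Light rotations}
Call $[a|v]$ \emph{light} if $v$ absorbs $a$. Call a triple $(a,a',v)$ \emph{light} if $v$ absorbs $aa'$. By Lemma~\ref{lem:columns}(c), the three rotations in the relation of a light triple are light. Let $\LL_\lambda$ be the groupoid with the objects of $\G_\lambda$, generated by the light rotations, subject only to the relations of light triples. There is an evident functor $\LL_\lambda\to\G_\lambda$.

Since $\omega_k$ commutes with the letters $1,\dots,k$, the formula $\iota[u|v]=[u|v\omega_k]$ defines a functor $\iota\colon\G_{\lambda^-}\to\LL_\lambda$. It preserves winding. We also write $\iota$ for the composite functor to $\G_\lambda$.

\begin{prop}\label{prop:light}
The functor $\iota\colon\G_{\lambda^-}\to\LL_\lambda$ is an equivalence.
\end{prop}
\begin{proof}
For an object $T$, let $\eta_T=[u(T)|K(T)]\colon T\to ST$. Let $e=[a|v]$ be light. Put $K=K(v)$, and let $Ka=yK'$ be the factorization of Lemma~\ref{lem:columns}(a). Then $u(av)=a\,u(v)$, $u(va)=u(v)y$, and $K(va)=K'$. Define the light rotations
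\[
e^*=[u(v)\,|\,Ka],\qquad e^+=[y\,|\,K'u(v)]\colon S(av)\to S(va).
\]
The light triples $(a,u(v),K)$ and $(u(v),y,K')$ give
\begin{equation}\label{eq:eta}
\eta_{av}=e\,e^*,\qquad \eta_{va}=e^*e^+,\qquad\text{and hence}\qquad e\,\eta_{va}=\eta_{av}\,e^+ .
\end{equation}

Let $(a,a',v)$ be a light triple, and factor $K'a'=y'K''$ in the same way. Then
\[
[a|a'v]^+=[y\,|\,y'K''u(v)],\quad [a'|va]^+=[y'\,|\,K''u(v)y],\quad [aa'|v]^+=[yy'\,|\,K''u(v)].
\]
These are the terms in the relation of the light triple $(y,y',K''u(v))$. So $e\mapsto e^+$ takes generators to generators and defining relations to defining relations.

An object $T$ is settled exactly when $K(T)=\omega_k$. The settled objects, and the light rotations and light triples based at them, correspond under $\iota$ to the objects, generators and relations of $\G_{\lambda^-}$. They are fixed by $S$ and by $e\mapsto e^+$. By Lemma~\ref{lem:settle}(c), iterating these two operations defines a functor $\varphi\colon\LL_\lambda\to\G_{\lambda^-}$ that is a retraction of $\iota$. Finally, by~\eqref{eq:eta}, every object is isomorphic to a settled one. Every morphism between settled objects is conjugate, by powers of the $\eta$'s at its ends, to a product of light rotations with settled ends and their inverses. These $\eta$'s lie in the image of $\iota$ too, so $\iota$ is full.
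\end{proof}

We identify the rotation $e=[w_0|w_1]$ with the pair $(w_0,w_1)$. To a shift $e\to e'$ we attach the light rotations $\alpha_0=[a_0|v_0w_1]$ and $\alpha_1=[a_1|v_1w_0]$. In $\G_\lambda$ we have
\begin{equation}\label{eq:square}
e\,\alpha_1=\alpha_0\,e',
\end{equation}
since the triples $(w_0,a_1,v_1)$ and $(a_0,v_0a_1,v_1)$ show that both sides equal $[w_0a_1|v_1]$. If $e$ is light, then so are these two triples. In that case $e'$ is light and \eqref{eq:square} holds in $\LL_\lambda$.

\begin{cor}\label{cor:generation}
The groupoids $\LL_\lambda$ and $\G_\lambda$ are connected, and $\G_\lambda$ is generated by the light rotations together with the settled ones.
\end{cor}
\begin{proof}
Connectedness follows from Proposition~\ref{prop:light} by induction on $\lambda_1$. The rest follows from~\eqref{eq:square} and Lemma~\ref{lem:settle}(c).
\end{proof}

We write $N_\lambda=\iota(\Gamma_{\lambda^-})\subseteq\Gamma_\lambda$. This is the subgroup of loops made of light rotations.

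\begin{lemma}\label{lem:small}
If the part $1$ occurs once or twice in $\lambda$, then $\Gamma_\lambda$ is generated by $N_\lambda$ and $z$.
\end{lemma}
\begin{proof}
Let $h$ be the number of parts larger than $1$. A settled pair has $K(w_j)=D_j\omega_h$, where the columns $D_0,D_1$ partition $\{h+1,\dots,k\}$. This set has at most two elements, so $c(D_0D_1)=|D_1|$ or $c(D_1D_0)=|D_0|$. Since $c(w_0w_1)\leqslant h+c(D_0D_1)$, and similarly for $w_1w_0$, one of $[w_0|w_1]$ and $[w_1|w_0]$ is light. Their product is $z$.
\end{proof}

\section{Rectangles}\label{sec:rectangles}

The purpose of this section is to show that, for a rectangle, the groupoid depends only on the number of rows.

\begin{thm}\label{thm:rectangle}
If $\lambda_k\geqslant 2$, then $\iota\colon\Gamma_{\lambda^-}\to\Gamma_\lambda$ is surjective. It is an isomorphism if $\lambda_k\geqslant 3$ or if $\lambda=\langle 2^m\rangle$. In particular, $\Gamma_{\langle p^m\rangle}\cong\Gamma_{\langle 1^m\rangle}$ and $H_{\langle p^m\rangle}\cong H_m$ for all $p\geqslant 1$.
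\end{thm}

\subsection{Reduction to settled triples}
Assume $\lambda_k\geqslant 2$. Then both columns of a settled pair equal $\omega_k$, so settled rotations are light. To each rotation $e$ we attach a morphism $\hat e$ of $\LL_\lambda$. If $e$ is light, put $\hat e=e$. In general put
\[
\hat e=\alpha_0\,\widehat{Se}\,\alpha_1^{-1},
\]
where $\alpha_0,\alpha_1$ belong to the greedy shift. The two rules agree on light rotations, and the recursion terminates by Lemma~\ref{lem:settle}(c). The image of $\hat e$ in $\G_\lambda$ is $e$. For a triple $\bw$, write its relation as $e_1e_2=e_3$ and put $\partial\bw=\hat e_1\hat e_2\hat e_3^{\,-1}$. This is a loop in $\LL_\lambda$ with winding zero.

\begin{lemma}\label{lem:triples}
If $\partial\bw=1$ for all settled triples, then $\LL_\lambda\to\G_\lambda$ is an isomorphism.
\end{lemma}
\begin{proof}
We first show that $\hat e\,\alpha_1=\alpha_0\,\hat e'$ for every shift $e\to e'$. By Lemma~\ref{lem:settle}(a), the shift extends to a sequence of shifts $e=f_0\to e'=f_1\to f_2\to\cdots$ with $f_{t+2}=Sf_t$. The prefixes of two consecutive shifts multiply to the greedy prefixes. By relations of light triples, their rotations $\alpha_0$ (respectively $\alpha_1$) multiply to that of the greedy shift. The desired identity holds for greedy shifts by definition. Hence it holds for $f_t\to f_{t+1}$ if and only if it holds for $f_{t+1}\to f_{t+2}$. For large $t$ it holds because $f_t$ is light.

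Now consider a shift $\bw\to\bw'$ of triples, and put $\beta_j=[a_j|v_jw_{j+1}w_{j+2}]$. By Lemma~\ref{lem:columns}(c), the prefixes $(a_0,a_1)$, $(a_1,a_2)$, $(a_0,a_2)$ define shifts of the pairs
\[
(w_0,w_1w_2),\qquad (w_1,w_2w_0),\qquad (w_0w_1,w_2).
\]
The results are the corresponding pairs for $\bw'$. The attached light rotations are $(\beta_0,\beta_1)$, $(\beta_1,\beta_2)$, $(\beta_0,\beta_2)$. Therefore $\partial\bw=\beta_0\,(\partial\bw')\,\beta_0^{-1}$. By Lemma~\ref{lem:settle}(c), $\partial$ is trivial on all triples. So $e\mapsto\hat e$ defines an inverse functor.
\end{proof}

If $\lambda_k\geqslant 3$, then settled triples are light and the lemma applies. For $\lambda=\langle 2^m\rangle$, the settled triples are triples of columns, and they need not be light. We treat them by a duality.

\subsection{Complementation}
If $w=C_1\cdots C_d$ is a product of $d$ columns in $\{1,\dots,m\}$, put $w^\vee=C_d^c\cdots C_1^c$, where $C^c$ is the complementary column. Complementation preserves Knuth equivalence \cite[Thm.~2.2]{RSSW}, so $w^\vee$ depends only on the plactic element $w$ and on $d$.

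\begin{lemma}\label{lem:dual}
If $\lambda=\langle 2^m\rangle$, then $\partial\bw=1$ for every triple of columns.
\end{lemma}
\begin{proof}
Let $\varphi\colon\LL_\lambda\to\G_{\langle1^m\rangle}$ be the equivalence from the proof of Proposition~\ref{prop:light}. Let $\ol{\G}$ be the quotient of $\G_{\langle 1^m\rangle}$ by $z=1$. The loop $\partial\bw$ has winding zero, while no nonzero power of $z$ does. So it suffices to prove that $\varphi(\partial\bw)$ is trivial in $\ol\G$.

A \emph{framed rotation} is a rotation $[w_0|w_1]$ together with a type $(d_0,d_1)\in\{(1,2),(2,1)\}$ such that $w_j$ is a product of $d_j$ columns. Its source and target are products of three columns, and we complement them with $d=3$. Define
\[
\delta[w_0|w_1]=[w_1^\vee|w_0^\vee]\colon (w_0w_1)^\vee\to(w_1w_0)^\vee\qquad\text{in }\ol\G .
\]
The terms in the relation of a triple of columns have types $(1,2)$, $(1,2)$, $(2,1)$. The map $\delta$ respects this relation. Indeed, if $A,B,C$ are the complements of the three columns, then
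\[
[CB|A]\,[AC|B]=[C|BA]\,[B|AC]\,[AC|B]=[C|BA]\,z.
\]

Let $T$ be a product of three columns, and give $\eta_T$ the type $(2,1)$. If $T$ is settled, then $T=DD'\omega_m$ with $D,D'$ complementary. In that case $T^\vee=DD'=\varphi(T)$ and $\delta(\eta_T)$ is the identity. So in general the product
\[
\theta(T)=\delta(\eta_T)\,\delta(\eta_{ST})\,\delta(\eta_{S^2T})\cdots\colon\ T^\vee\to\varphi(T)
\]
is finite. For a framed rotation $e\colon T\to T'$, put $\delta'(e)=\theta(T)^{-1}\delta(e)\,\theta(T')$. Then $\delta'$ also respects the relations of triples of columns. It remains to show that $\delta'(e)=\varphi(\hat e)$ in $\ol\G$.

First let $e=[a|v]$ be light of type $(1,2)$. The two triples that give~\eqref{eq:eta} consist of columns, and $e^+$ again has type $(1,2)$. Hence $\delta'(e)=\delta'(e^+)$. Also $\varphi(e)=\varphi(e^+)$. We may therefore assume that $e=[D|D'\omega_m]$ with $D,D'$ complementary. Then $\delta'(e)=[D|D']=\varphi(e)$.

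Now let $e=[w_0|w_1]$ be any framed rotation, and write $w_j=u_jK_j$. If $e$ has type $(1,2)$, then $u_0=\varnothing$, and the triple of columns $(K_0,u_1,K_1)$ gives $e\,\alpha_1=Se$, with $Se$ of type $(2,1)$. If $e$ has type $(2,1)$, then $u_1=\varnothing$, and the triple $(u_0,K_0,K_1)$ gives $e=\alpha_0\,Se$, with $Se$ of type $(1,2)$. In both cases the rotation $\alpha_j$ that occurs is light of type $(1,2)$. So $\delta'(e)$ and $\varphi(\hat e)$ satisfy the same recursion. After finitely many steps it reaches a light rotation of type $(1,2)$, where they agree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rectangle}]
Surjectivity follows from Corollary~\ref{cor:generation}, since settled rotations are light. The two cases of isomorphism follow from Proposition~\ref{prop:light} and Lemmas~\ref{lem:triples} and~\ref{lem:dual}. The statement about $H_{\langle p^m\rangle}$ holds because $\iota$ preserves winding.
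\end{proof}

\section{Monodromy}\label{sec:monodromy}

\subsection{The lowest cell}
By Proposition~\ref{prop:light}, two paths of light rotations in $\G_{\langle1^m\rangle}$ with the same ends are equal. So Lemma~\ref{lem:small} shows that $\Gamma_{\langle 1^m\rangle}=\langle z\rangle$ for $m\leqslant 2$. For general $m$, restriction to pairs of consecutive letters then shows that the winding of a loop has all its entries equal. Therefore
\begin{equation}\label{eq:split}
\Gamma_{\langle1^m\rangle}=H_m\times\langle z\rangle .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
We have just seen that $H_1$ and $H_2$ are trivial.

Restriction to the letters $2,\dots,m$ preserves light rotations, by Lemma~\ref{lem:columns}(b) and (c). Each rotation $[u|v]$ on these letters is the restriction of $[u|v\,1]$. Joining the ends of the latter to the base point by light paths, we see that $\Gamma_{\langle1^m\rangle}\to\Gamma_{\langle1^{m-1}\rangle}$ is onto. It takes $z$ to $z$, so $H_m$ maps onto $H_{m-1}$.

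\textbf{Case $m=3$.} The settled rotations $[\varnothing|321]$, $[1|32]$ and $[2|31]$ are light. Modulo $z$, the only remaining generator is $[3|21]$, so $H_3$ is cyclic. Assign the value $1$ to $[2|31]$ and $[1|32]$, and the value $0$ to the other four rotations of a single letter. The full rotation of each of the six words has total value $1$. There are no Knuth relations between shorter words, so these values extend to a functor to $\Z$. The loop $[2|31]\,[2|13]^{-1}$ has winding zero and value $1$. Hence $H_3\cong\Z$.

For $m\geqslant 4$ we use Proposition~\ref{prop:compare}. By~\eqref{eq:split}, a molecule is isomorphic to its component of $\A_{\langle1^m\rangle}$, and there are $m$ components, permuted cyclically by translation of periodic words. So the molecule is the graph on the $(m-1)!$ cyclic arrangements of $1,\dots,m$ whose edges exchange two adjacent letters that have a neighbor of intermediate value.

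\textbf{Case $m=4$.} There are six vertices. Each of the pairs $\{1,3\}$, $\{2,4\}$, $\{1,4\}$ is exchanged along two edges. So the graph has a single cycle. All Knuth classes of $S_4$ are trees, and hence $H_4\cong\Z$.

\textbf{Case $m=5$.} There are $24$ vertices. Each of the pairs $\{1,3\}$, $\{2,4\}$, $\{3,5\}$ gives four edges, and each of $\{1,4\}$, $\{2,5\}$, $\{1,5\}$ gives six. So the graph has $30$ edges, and its loops form a free group of rank $7$. The Knuth classes of $S_5$ are trees, except for those of shape $\langle3,1,1\rangle$. These have a single cycle, a square formed by two commuting exchanges.

We list all such squares. Take a cyclic arrangement $abcde$ in which $a,b$ and $c,d$ can be exchanged independently. The first exchange is allowed for both orders of $c,d$ exactly when $e$ is between $a$ and $b$ in value, or both $c$ and $d$ are. In the latter case the second exchange forces $e$ to be between $c$ and $d$. So in any case $e$ is between $a$ and $b$, and by symmetry between $c$ and $d$. Thus $e=3$, and the two pairs are $\{1,4\},\{2,5\}$ or $\{1,5\},\{2,4\}$, in either order. These four squares have no edges in common, and each lies in the window $cdeab$. Filling them in leaves a free group of rank $7-4=3$.
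\end{proof}

\subsection{Bounding the fundamental group from below}
Write $\lambda=\langle p_1^{m_1},\dots,p_r^{m_r}\rangle$ with $p_1>\dots>p_r$. The letters $i$ with $\lambda_i=p_j$ form an interval, the $j$-th \emph{block}. Restriction to the blocks gives a homomorphism
\[
\res\colon\Gamma_\lambda\longrightarrow\prod_{j=1}^r\Gamma_{\langle p_j^{m_j}\rangle}\cong\prod_{j=1}^r\bigl(H_{m_j}\times\langle t_j\rangle\bigr).
\]
The isomorphism comes from Theorem~\ref{thm:rectangle} and~\eqref{eq:split}. The element $t_j$ rotates one copy of the column made of all letters in the $j$-th block.

\begin{prop}\label{prop:onto}
The homomorphism $\res$ is surjective.
\end{prop}
\begin{proof}
Let the $j$-th block be $\{a,\dots,b\}$. Rotating one factor $\omega_b$ of $T_\lambda$ is a loop whose image is $t_1\cdots t_j$. So all the $t_j$ lie in the image, and it suffices to obtain the $j$-th factor modulo them.

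We first note that $\Gamma_{\langle1^{m_j}\rangle}$ is generated by closed paths of rotations $[D_0|D_1]$ in which $D_0,D_1$ are columns. Indeed, settled rotations have this form. Their ends are joined to the base point by light paths $\eta_T\eta_{ST}\cdots$, whose steps have this form as well.

Now use the letters $a,\dots,b$ for $\G_{\langle 1^{m_j}\rangle}$. Put $\omega=\omega_{a-1}$, which is empty if $a=1$, and write $T_\lambda=\omega_b\,\omega R$. Then $R$ is a product of columns $\omega_h$ with $h\geqslant b$ or $h<a$. By Lemma~\ref{lem:columns}(d), both $\omega$ and $R$ commute with $D\omega$ for every column $D\subseteq\{a,\dots,b\}$. Consequently
\[
[D_0\omega\,|\,D_1\omega R]\quad\text{goes from}\quad D_0D_1\,\omega^2R\quad\text{to}\quad D_1D_0\,\omega^2R .
\]
So replacing each $[D_0|D_1]$ by this rotation lifts a closed path to a loop at $T_\lambda$. On the $j$-th block the lift restricts to the image of the original path under $\iota^{p_j-1}$. On any other block $l$, each step restricts to $t_l$ or to the identity.
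\end{proof}

\subsection{Bounding the fundamental group from above}

\begin{prop}\label{prop:iso}
Under the hypothesis of Theorem~\ref{thm:main}(b), the homomorphism $\res$ is an isomorphism.
\end{prop}
\begin{proof}
We use induction on the size of $\lambda$. There is nothing to prove for rectangles. If $\lambda_k\geqslant 2$, then $\iota\colon\Gamma_{\lambda^-}\to\Gamma_\lambda$ is onto. Its composite with $\res$ is an isomorphism, by induction and Theorem~\ref{thm:rectangle}. So $\res$ is an isomorphism.

Suppose then that $\lambda$ consists of a partition $\nu$ with $h\geqslant 1$ parts, all at least $2$, followed by $m\geqslant1$ parts equal to $1$. Call the letters up to $h$ \emph{low} and the others \emph{high}. By induction, it suffices to show that a loop is trivial if its low and high restrictions are trivial. We have $\lambda^-=\nu^-$, and $\iota\colon\Gamma_{\nu^-}\to\Gamma_\nu$ is an isomorphism by the argument of the previous paragraph. By Proposition~\ref{prop:light}, it follows that
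\begin{equation}\label{eq:low}
\text{low restriction is an equivalence }\LL_\lambda\to\G_\nu .
\end{equation}
So it is enough to prove that a loop with trivial high restriction lies in $N_\lambda$.

A settled rotation has the form $[u_0K_0|u_1K_1]$. Here $K_j=D_j\omega_h$, the columns $D_0,D_1$ partition the high letters, and $u_0u_1$ has content $\mu=\langle\nu_1-2,\dots,\nu_h-2\rangle$. After a shift we may assume that $u_1=\varnothing$. A rotation $[a|v]$ of $\G_\mu$ is then realized by two shifts:
\begin{equation}\label{eq:two}
(avK_0,\,K_1)\to(vK_0,\,aK_1)\to(vaK_0,\,K_1).
\end{equation}
The attached light rotations are $[a|vK_0K_1]$ at the source and $[a|K_1vK_0]$ at the target. Both have low restriction $[a|v\omega_h^2]$.

We claim that $N_\lambda$ is normal. For $m\leqslant 2$ this follows from Lemma~\ref{lem:small}. For $m\geqslant 3$ the hypothesis gives $\nu_h\geqslant 3$, so $\mu$ has $h$ rows. Let $e$ be settled with $u_1=\varnothing$. By~\eqref{eq:square} and~\eqref{eq:two}, each loop $\gamma$ in $\G_\mu$ at $u_0$ yields an identity $e\,\gamma_1=\gamma_0\,e$, where $\gamma_0,\gamma_1$ are loops in $\LL_\lambda$ with low restriction $\iota^2(\gamma)$. The map $\iota^2\colon\Gamma_\mu\to\Gamma_\nu$ is onto by Theorem~\ref{thm:rectangle}. So by~\eqref{eq:low}, $\gamma_0$ and $\gamma_1$ range over all light loops at the two ends of $e$. Thus $e$ conjugates one group of light loops onto the other. The claim now follows from Corollary~\ref{cor:generation}.

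Join the ends of any rotation $e$ to the base point by light paths. This gives a well-defined element $g(e)\in\Gamma_\lambda/N_\lambda$, which is unchanged by shifts. For settled $e$ it depends only on $(D_0,D_1)$, by~\eqref{eq:two} and the connectedness of $\G_\mu$. By Lemma~\ref{lem:columns}(b), $S$ commutes with high restriction. Hence for every $e$, the element $g(e)$ depends only on the high restriction of $e$. Every triple in the high letters is the restriction of a triple of content $\lambda$. So $g$ defines a functor on $\G_{\langle1^m\rangle}$, and the quotient map $\Gamma_\lambda\to\Gamma_\lambda/N_\lambda$ factors through high restriction. This is what we needed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a) and (b)]
The winding of a loop is the concatenation of the windings of its restrictions to the blocks. So $H_\lambda$ is the preimage of $\prod_jH_{m_j}$ under $\res$. Now apply Propositions~\ref{prop:compare}, \ref{prop:onto} and~\ref{prop:iso}.
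\end{proof}

\begin{rmk}
Proposition~\ref{prop:onto} also shows that the windings of loops are exactly the integer vectors that are constant on blocks. By Proposition~\ref{prop:compare}, $\A_\lambda$ then has $\gcd(m_1,\dots,m_r)$ components, and the monodromy group consists of those vectors whose entries sum to zero. This agrees with \cite[Thms.~7.28 and~8.6]{CLP}.
\end{rmk}

\subsection{Admissible coverings}

\begin{proof}[Proof of Corollary~\ref{cor:tame}]
If all $m_j\leqslant 2$, then Theorem~\ref{thm:main}(b) applies and $\pi_1(\M)$ is trivial. Otherwise $\pi_1(\M)$ maps onto $H_3\cong\Z$. The rest is covering space theory.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:wild}]
The fundamental group of a component is $\{\gamma\in\Gamma_\lambda:|\gamma|=0\}$, and it contains $H_\lambda$. If $m_j\geqslant 5$, then $\res$ gives a homomorphism $\Gamma_\lambda\to H_{m_j}\to H_5$ that is already onto on $H_\lambda$. So the fundamental group of the component maps onto a free group of rank $3$, which proves the first statement. Transitive triples of permutations of $N$ points that are not conjugate give non-isomorphic coverings. There are $(N-1)!\,(N!)^2$ triples whose first member is an $N$-cycle, and each conjugacy class of triples has at most $N!$ elements.
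\end{proof}

\section{Crystals}\label{sec:crystals}

Stembridge \cite{St2} showed that simply-laced highest weight crystals are determined by local axioms. We finish by showing how far this fails at level zero. Let $\ell\geqslant 3$, and let $B$ be the $m$-th tensor power of the crystal of the vector representation of $U_q'(\widehat{\mathfrak{sl}}_\ell)$.

Recording which tensor factors take each value identifies $B$ with the set of tuples of columns $b=(C_1,\dots,C_\ell)$ that partition $\{1,\dots,m\}$. Indices are read modulo $\ell$. With the appropriate numbering of the factors, the crystal has the following two standard properties (see \cite{vL}). An arrow of color $i$ moves a letter between $C_i$ and $C_{i+1}$ and preserves the plactic product $C_iC_{i+1}$. Two elements are joined by a walk that omits the color $j$ if and only if they have the same product $C_{j+1}\cdots C_{j+\ell}$.

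\begin{prop}
Let $m\geqslant 5$. Every group generated by three elements is the deck group of a connected Galois covering of $B$ that is trivial over each component of each proper Levi restriction. Such a covering is a crystal whose restriction to every proper subdiagram is a disjoint union of highest weight crystals.
\end{prop}
\begin{proof}
Rotating one column at a time gives morphisms $r_b(j,j')$ in $\G_{\langle1^m\rangle}$. Suppose $b$ and $b'$ are joined by an arrow of color $i$. Then $r_b(j,j+1)=r_{b'}(j,j+1)$ whenever neither $j$ nor $j+1$ is congruent to $i$. Hence $r_b(0,j)\,r_{b'}(0,j)^{-1}$ is the same for all $j\not\equiv i$. Assigning this morphism to the arrow defines a functor from walks in $B$ to $\G_{\langle1^m\rangle}$. It is trivial on closed walks that omit a color.

Elements with the same product $C_1\cdots C_\ell$ are joined by a walk that maps to the identity. The elements $(D_0,D_1,\varnothing,\dots,\varnothing)$ and $(\varnothing,D_1,\varnothing,\dots,\varnothing,D_0)$ are joined by a walk that omits the color $1$, and this walk maps to $[D_0|D_1]$. As in the proof of Proposition~\ref{prop:onto}, closed paths of such rotations generate $\Gamma_{\langle1^m\rangle}$. So the loops of $B$ map onto $\Gamma_{\langle1^m\rangle}$, and hence onto the free group $H_5$.
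\end{proof}

\end{document}
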